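# Exact crossover from delocalisation to localisation induced by the dipolar tail in an infinite lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short chains indicate that the tail of the dipolar interaction helps hard-core bosons relax at intermediate coupling and hinders them at strong coupling. We prove that this crossover occurs in the thermodynamic limit, and we locate it. The result holds at every filling $\rho$, for all but an exponentially small fraction of the Fock states in a manifold with a small density $w$ of domain walls, and at late times $w^{-1/2}\ll t\tau\ll w^{-1}$. For a narrow time window around $\tau$, the crossover lies asymptotically at
$$(V/t)^*=\left[\frac{\pi(\gamma^2-1)\,t\tau}{2w\sin\pi\rho}\right]^{1/2},\qquad \gamma=\frac{V_1}{V_1-V_2}.$$
Below this value the tail delocalises because it makes bound pairs move faster. At all larger couplings it localises because it stops isolated particles from displacing domain walls. The proof keeps the full tail and covers both bare and confinement-modified dipolar interactions.

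## I. INTRODUCTION

Kinetic constraints can prevent a clean quantum system from thermalising by splitting its Hilbert space into disconnected fragments [1,2]. Hard-core bosons with hopping $t$ and a strong nearest-neighbour (NN) interaction $V$ are a standard example. For $V\gg t$ they conserve the number $N_{\rm NN}$ of NN bonds, and each manifold of fixed $N_{\rm NN}$ fragments further [3–5]. A dipolar tail adds constraints and slows the dynamics [6,7], to a degree that depends on the transverse confinement [8].

Gupta, Aramthottil and Santos recently found that the tail can also have the opposite effect [9]. In chains of up to 16 sites, the late-time density of the dipolar gas is more uniform than that of the NN model at intermediate $V/t$, and less uniform at large $V/t$. They attributed this to a competition between hybridisation of different manifolds and localisation within one manifold. Their evidence is numerical. It leaves open whether the crossover survives in large systems, and what fixes its position.

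Here we answer both questions for manifolds with dilute domain walls, using the same observable and the same uniform choice of initial states within a manifold. We obtain the leading asymptotics of the difference between the two models, with all constants, and deduce that it changes sign at a sharp value of $V/t$.

The elementary processes involved are known. The hopping amplitude $8t^2/7V$ of a dipolar pair appears in Ref. [6]. In the NN model an isolated particle crosses a domain wall and shifts it by two sites [3,10], and the tail blocks this process [6,7]. Our contribution is to prove that these two effects determine the inhomogeneity of an infinite interacting gas, and to derive the resulting crossover law.

## II. MODEL AND METHODS

The Hamiltonian of $N$ hard-core bosons on an open chain of $L$ sites is
$$H=-t\sum_j\big(b_j^\dagger b_{j+1}+\text{h.c.}\big)+VU,\qquad U=\sum_{i<j}u_{j-i}\,n_in_j, \tag{1}$$
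with $u_1=1$. We set $\hbar=t=1$ and write $\epsilon=1/V$. The NN model has $u_r=0$ for $r\ge2$. In the dipolar model we allow any non-increasing sequence with
$$u_2<\tfrac13,\qquad c\,r^{-\alpha}\le u_r\le C\,r^{-\alpha},\qquad \alpha>\tfrac52, \tag{2}$$
for positive constants $c,C$, and we put $\gamma=1/(1-u_2)$.

This includes $u_r=r^{-3}$. The confinement-modified interaction of Ref. [8] can be written as $u_r\propto\int_0^\infty q^2e^{-q^2/2-\nu qr}dq$ with $\nu>0$. It satisfies Eq. (2) with $\alpha=3$ whenever $\beta_{\rm eff}=-\log_2u_2$ exceeds $\log_23\simeq1.58$.

Starting from a Fock state $\sigma$, we follow the inhomogeneity [8,9]
$$\eta(\tau)=\frac{1}{2\rho(1-\rho)L}\sum_j\big|\langle n_j\rangle(\tau)-\rho\big|,\qquad \rho=N/L. \tag{3}$$
A bar denotes the average over $\kappa T\le\tau\le T$, with $0<\kappa<1$ fixed. The tail delocalises when $\Delta\bar\eta=\bar\eta_{\rm dip}-\bar\eta_{\rm NN}$ is negative and localises when it is positive.

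A *wall* is a bond whose two sites have different occupations. A *run* is a maximal block of equal occupations. Runs of length one and two, whether of particles or of holes, are *singlons* and *dimers*. Up to end corrections, every state in a manifold has wall density $w=2(N-N_{\rm NN})/L$.

We first let $L\to\infty$ at fixed $\rho$, $w$ and $T$. We then let $w\to0$ with
$$w^{-1/2-\delta}\le T\le w^{-1+\delta}, \tag{4}$$
for an arbitrary fixed $\delta\in(0,1/4)$. Thus $T\to\infty$, $wT\to0$ and $wT^2\to\infty$. The symbol $o(\cdot)$ refers to this second limit and is uniform in $T$ and $V$. Constants $C$ depend only on the tail and on $\rho,\kappa,\delta$.

## III. THE CROSSOVER IN THE THERMODYNAMIC LIMIT

With $J_j$ the Bessel functions and $[y]_+=\max(y,0)$, define
$$g_\rho(x)=1-\rho-\tfrac12\sum_{j\in\mathbb Z}\big[J_j^2(2x)+J_{j-1}^2(2x)-\rho\big]_+,\qquad G=(1-\rho)g_\rho+\rho\,g_{1-\rho}. \tag{5}$$
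For small $x$ only $j=0,1$ contribute, so $G(x)=x^2+O(x^4)$.

**Theorem.** *Let $0<\rho<1$, and assume Eqs. (2) and (4). The following holds for all Fock states of the manifold, except a fraction that decays exponentially in $L$. For all $T\le V\le T^{3/2}$,*
$$\Delta\bar\eta=\frac{w^2}{2\rho^2(1-\rho)^2}\left[\frac{2\sin\pi\rho}{\pi}\,w\bar\tau-\overline{G(\gamma\tau/V)-G(\tau/V)}+o\!\left(wT+\frac{T^2}{V^2}\right)\right]. \tag{6}$$
*For all $V>T^{3/2}$,*
$$\Delta\bar\eta\ge(1-o(1))\,\frac{w^3\bar\tau\sin\pi\rho}{\pi\rho^2(1-\rho)^2}. \tag{7}$$

**Corollary.** *Define*
$$V_*=\left[\frac{\pi(\gamma^2-1)}{2w\sin\pi\rho}\,\frac{\overline{\tau^2}}{\bar\tau}\right]^{1/2}. \tag{8}$$
*There is a constant $C_1$ such that, for every $\zeta>0$ and all sufficiently small $w$, these states satisfy*
$$\Delta\bar\eta<0\ \ \text{for}\ \ C_1T\le V\le(1-\zeta)V_*,\qquad \Delta\bar\eta>0\ \ \text{for all}\ \ V\ge(1+\zeta)V_*.$$

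*Proof of the corollary.* Equation (4) gives $T\ll V_*\ll T^{3/2}$. The second term in Eq. (6) equals the first multiplied by $(V_*/V)^2[1+O(T^2/V^2)]$. Choose $C_1$ so that the last factor exceeds $1/2$ for $V\ge C_1T$. This settles $V\le V_*/2$. For $V\ge V_*/2$ that factor is $1+o(1)$, and Eqs. (6) and (7) give the remaining signs. ∎

Almost all initial states therefore share the same crossover, in contrast to the broad distribution found at $L=16$ [9]. At fixed $w$, the filling enters only through $\sin\pi\rho$, and the tail only through $u_2$. For half filling and a narrow time window, $V_*\simeq0.69\sqrt{\tau/w}$ for the $1/r^3$ interaction and $V_*\simeq1.23\sqrt{\tau/w}$ for $\beta_{\rm eff}=1.8$. In this regime a stronger tail *widens* the delocalising range, which is opposite to the trend in the short, densely walled chains of Ref. [9].

The next section proves the theorem.

## IV. MECHANISM

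We divide the chain into cells containing few walls and reduce each cell to an effective model. Only two kinds of cell distinguish the dipolar and NN models at leading order. Throughout, $V\ge T$ and $0\le\tau\le T$. Subsections A and B apply to both models.

### A. Decomposition into cells

The first estimate uses exponential weights, in the manner of Combes and Thomas [11]. It is independent of the interaction.

**Lemma 1.** *Fix a run of $\sigma$, and define the depth of one of its sites as the distance to the nearest site outside it. Let $Y$ be the largest depth at which a configuration differs from $\sigma$, with $Y=0$ if there is none. The component of the evolved state with $Y\ge r$ has norm at most $e^{5\tau-r}$.*

*Proof.* A hop changes $Y$ by at most one. From any configuration, at most two hops raise $Y$ and at most two lower it. Since $U$ commutes with $Y$, the anti-Hermitian part of $e^YHe^{-Y}$ has norm at most $4\sinh1<5$. Hence $\|e^Ye^{-iH\tau}\sigma\|\le e^{5\tau}$. ∎

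The same proof applies to a single particle in any potential, with $Y$ its distance from the starting point. We use this below to discard the ends of one-particle chains.

Put $R=\lceil10T\rceil$ and call a run *long* if it has more than $4R$ sites. A *cell* is a maximal group of consecutive walls not separated by a long run. Its *zone* $\Lambda$ consists of the sites between its outermost walls and $R$ further sites on each side. The next $R$ sites on each side are its *buffers*. A cell with $k$ walls has $|\Lambda|\le CkT$.

Define the loss of inhomogeneity in a cell by
$$Q=\sum_{j\in\Lambda}\big(|\sigma_j-\rho|-|\langle n_j\rangle-\rho|\big).$$
By Lemma 1, a site outside all zones changes its occupation with probability at most $e^{-10T}$. Up to a correction from the chain ends that vanishes as $L\to\infty$,
$$\eta_{\rm dip}-\eta_{\rm NN}=\frac{1}{2\rho(1-\rho)L}\sum_{\rm cells}(Q_{\rm NN}-Q_{\rm dip})+O(e^{-10T}). \tag{9}$$

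Let $K$ count the sites of $\Lambda$ that differ from $\sigma$. Then $|Q|\le\langle K\rangle$. For normalised states $\psi$ and $\phi$, the Cauchy–Schwarz inequality gives
$$\sum_{j\in\Lambda}\big|\langle n_j\rangle_\psi-\langle n_j\rangle_\phi\big|\le\|K^{1/2}(\psi-\phi)\|\,\big(\|K^{1/2}\psi\|+\|K^{1/2}\phi\|\big). \tag{10}$$

### B. Effective dynamics of a cell

Fix an integer $k_0>2/\delta$ and consider a cell with at most $k_0$ walls. We make two modifications, both justified in Lemma 2.

First, we switch off hopping on all bonds touching the buffers. Second, we keep only zone configurations with at most $M=k_0+50$ walls, counting also the two bonds that join the zone to its buffers. The Hamiltonian becomes
$$H_c=VU-A_{\rm out}-A_0-A_1.$$
Here $A_{\rm out}$ is the hopping beyond the buffers. The operators $A_0$ and $A_1$ contain the hops in $\Lambda$ that respectively conserve and change the wall number $k$. All interactions, including those with the evolving exterior, are retained.

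Moving a particle from $x$ to $x+1$ changes $U$ by
$$\Delta U=\sum_{r\ge1}(u_r-u_{r+1})(n_{x+1+r}-n_{x-r}). \tag{11}$$
The term $r=1$ equals $-(1-u_2)\Delta k/2$, and the rest has modulus at most $u_2$. Any one or two hops with net $\Delta k\ne0$ therefore have $|\Delta U|\ge1-3u_2>0$. For a hop in $\Lambda$, the absolute values of the coefficients of all sites beyond the buffers sum to at most $CT^{-\alpha}$.

Write operators as matrices in the zone configurations $n,m$, with entries acting on the exterior. Define
$$(S_1)_{nm}=\frac{\epsilon\,(A_1)_{nm}}{U(m)-U(n)},\qquad -[S_1,A_0]-\tfrac12[S_1,A_1]=\epsilon(B+B_1), \tag{12}$$
where $B$ conserves $k$ and $B_1$ changes it. Set
$$H_0=VU-A_{\rm out}-A_0,\qquad H_{\rm eff}=H_0+\epsilon B,\qquad \|\phi\|_*=\|(1+K)\phi\|.$$

**Lemma 2.** *Let $\psi$, $\phi_{\rm eff}$ and $\phi_0$ evolve from $\sigma$ under $H_c$, $H_{\rm eff}$ and $H_0$. Then*
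$$\|\psi-\phi_{\rm eff}\|_*\le C\epsilon,\qquad\|\phi_{\rm eff}-\phi_0\|_*\le C\epsilon T,\qquad\|\phi_0\|_*\le C. \tag{13}$$
*The densities in $\psi$ differ from the true densities by at most $CT^{-6}$, summed over $\Lambda$.*

*Proof. Step 1: normal form.* We use a Schrieffer–Wolff transformation [12]. Let $d(n,m)$ be the least number of allowed hops connecting $n$ and $m$. Let $\|X\|_\lambda$ be the largest row or column sum of $\|X_{nm}\|\lambda^{d(n,m)}$. For $\lambda\ge1$ this norm is submultiplicative and dominates the operator norm. Hops occur only at walls, so $\|A_0+A_1\|_\lambda\le M\lambda$, whatever the size of the zone.

We have $[S_1,VU]=A_1$. Define $S_2$ by $[S_2,VU]=-\epsilon B_1$, which is possible by the bound on $\Delta U$ above, and put $S=S_1+S_2$. This operator is anti-Hermitian. For $1\le\lambda\le T^{1/3}$,
$$\|S\|_\lambda\le C\lambda\epsilon,\qquad\|S_2\|_\lambda\le C\lambda^2\epsilon^2,\qquad\|[S,A_{\rm out}]\|_\lambda\le C\lambda\epsilon T^{-\alpha}.$$
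The last bound holds because the entries of $S$ depend on the exterior only through denominators that are bounded away from zero. By Eq. (11), the changes of a denominator under all exterior hops sum to $O(T^{-\alpha})$.

The commutator series now gives
$$e^SH_ce^{-S}=H_{\rm eff}+E,\qquad\|E\|_\lambda\le C(\lambda^3\epsilon^2+\lambda\epsilon T^{-\alpha})\le C\lambda^3\epsilon/T. \tag{14}$$

*Step 2: control of $K$.* We use the conserved pattern of the strongly interacting NN chain [4,5]. Extend a zone configuration by its buffer values. Starting at the left end of the zone, list the occupations on the bonds that are not walls, and call this word $\pi(n)$. The moves of $A_0$ are $0100\leftrightarrow0010$ and $1011\leftrightarrow1101$, and both leave $\pi$ unchanged.

The letter $\pi_i(n)$ equals $n_j$ for some $j\in[i,i+M]$. Hence $\pi(n)$ and $n$ differ in at most $M^2$ places. If $D(n)$ is the Hamming distance between $\pi(n)$ and $\pi(\sigma)$, it follows that $|D-K|\le2M^2$. In particular, one hop changes $D$ by at most $C$.

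Thus $[D,H_0]=0$ and $\|[D,H_{\rm eff}]\|\le C\epsilon$. Since $\epsilon T\le1$, both propagators are bounded in $\|\cdot\|_*$ for times up to $T$. Also $\|X\phi\|_*\le\|X\|_3\|\phi\|_*$, because a hop changes $K$ by at most two. Duhamel's formula and Eq. (14) with $\lambda=3$ now give Eq. (13).

*Step 3: the two modifications.* Take $\lambda=T^{1/3}$. The weight $\lambda^{k/2}$ commutes with $H_{\rm eff}$, and conjugation by it turns any $X$ into an operator of norm at most $\|X\|_\lambda$. Equation (14) gives $T\|E\|_\lambda\le C$, so $\|\lambda^{k/2}\psi\|\le C\lambda^{k_0/2}$.

The component of $\psi$ with $k\ge M-1$ therefore has norm at most $CT^{-49/6}$. Only this component feels the restriction $k\le M$, so lifting the restriction changes the state by at most $CT^{-7}$.

A hop touching a buffer acts only when $Y\ge R$ in the corresponding long run. By Lemma 1, restoring these hops changes the state by at most $CT^2e^{-5T}$. Summing the density errors over the $O(T)$ sites of $\Lambda$ completes the proof. ∎

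From now on we compute $Q$ in $\psi$. Lemma 2 shows that $|Q|\le C$.

Suppose that $m$ particles move in an otherwise empty zone, possibly next to a static filled domain. If their densities are $p_j$, then
$$Q=2m(1-\rho)-2\sum_j[p_j-\rho]_+. \tag{15}$$
For holes, replace $\rho$ by $1-\rho$.

We also write $F=CVT^{-\alpha}$ for the bound, given by Eq. (11), on the force from beyond the buffers. For $V\le T^{3/2}$ we have $FT\to0$. In the NN model $F=0$.

### C. Inter-manifold hybridisation: faster dimers

A hop conserves $k$ only if it moves a singlon. In a cell without singlons, $A_0\sigma=0$, so $\phi_0$ keeps the initial zone configuration. Equation (13) then gives
$$|Q|\le C\epsilon^2T^2. \tag{16}$$
If there are no dimers either, the only way to remove the two walls created by a hop is to undo that hop. Then $\phi_{\rm eff}$ also keeps the initial zone configuration, and
$$|Q|\le C\epsilon^2. \tag{17}$$

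Now consider a cell consisting of a single dimer, with $V\le T^{3/2}$. Under $H_{\rm eff}$ the dimer stays intact. It moves through the process $110\to101\to011$, which visits the neighbouring manifold. The intermediate detuning is $V(1-u_2)$, up to a relative error $O(T^{-\alpha})$. By Eq. (12), the hopping amplitude is $\gamma\epsilon[1+O(T^{-\alpha})]$. Away from the zone ends, the diagonal energy at displacement $X$ differs from that at $X=0$ by at most $CF|X|$.

Compare this evolution with a free dimer of hopping amplitude $\gamma\epsilon$, while the exterior evolves with the dimer held at $X=0$. The free dimer has distribution $J_X^2(2\gamma\epsilon\tau)$ and root-mean-square displacement $\sqrt2\gamma\epsilon\tau$. Duhamel's formula bounds the difference between the two states by
$$C\epsilon T\,(FT+T^{-\alpha})=o(\epsilon T).$$
The error $C\epsilon$ in Eq. (13) is also $o(\epsilon T)$. Since $K\le4$ for an intact dimer, Eqs. (10) and (15) give
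$$Q_{\rm NN}-Q_{\rm dip}=-4\big[g_\rho(\gamma\tau/V)-g_\rho(\tau/V)\big]+o(\epsilon^2T^2) \tag{18}$$
for a particle dimer. This is the delocalising effect of the tail.

### D. Intra-manifold localisation: reflected singlons

**A singlon alone.** Here $H_c$ is exactly a one-particle Hamiltonian. Its potential acts on the exterior and has increments of norm at most $F$. Extend it to the whole line, keeping the potential constant outside the zone.

The velocity $v=i[H_c,X]$ satisfies $\|[H_c,v]\|\le2F$. Hence $\|X(\tau)-X-\tau v\|\le F\tau^2$. For $V\le T^{3/2}$, the characteristic function of $X(\tau)/\tau$ therefore agrees with that of a free particle up to $o(1)$.

The free distribution converges to that of $2\sin q$, with $q$ uniform on $[0,2\pi]$. This limit has no atoms, so $\max_jp_j\to0$ throughout the averaging window. Equation (15) then gives the maximal possible loss in both models, and
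$$Q_{\rm NN}-Q_{\rm dip}=0. \tag{19}$$
For $V>T^{3/2}$ the NN loss is still maximal, so the difference is non-negative.

**A singlon and one further wall.** Let the sites $j\le0$ of the zone be filled, with one particle at site $d$. We take $d\ge\xi T$ for a small fixed $\xi>0$. By Eqs. (10) and (13), replacing $\psi$ by $\phi_0$ changes $Q$ by $O(\epsilon T)$.

The configurations connected by $A_0$ form a chain labelled by an integer $z$. For $z\ge2$, the particle is at site $z$. For $z\le2$, the domain is filled up to site 2 and has a hole at site $z-1$. The two descriptions coincide at $z=2$. This is the two-site shift of the wall found in Ref. [10].

In the NN model, $z$ moves freely. Each value of $z$ has probability $o(1)$, and the probability of having crossed the wall is $P+o(1)$, where
$$P=\frac1\pi\arccos\frac{d}{2\tau}\quad(d\le2\tau),\qquad P=0\quad(d>2\tau).$$
Sites 1 and 2 then have density $P+o(1)$. The moving particle or hole lowers $\sum_j|\langle n_j\rangle-\rho|$ by $1+o(1)$ relative to the background. Initially the particle raised this sum by $1-2\rho$. Therefore
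$$Q_{\rm NN}=2(1-\rho)+2\big(\rho-|P-\rho|\big)+o(1)+O(\epsilon T). \tag{20}$$

In the dipolar model, the step from $z=3$ to $z=2$ costs $V[u_2+O(T^{-\alpha})]$. A rotation of size $O(\epsilon)$, defined as in Eq. (12), removes this link and leaves a remainder of norm $O(\epsilon)$. Deleting the link thus changes the state by $O(\epsilon T)$. It changes $Q$ by the same order, since $K\le4$ on this chain.

The wall is now static, and Eq. (15) gives, for every $V\ge T$,
$$Q_{\rm dip}=2(1-\rho)-2\sum_j[p_j-\rho]_++O(\epsilon T). \tag{21}$$
Here $p_j$ is the density of the particle confined to $z\ge3$. It remains to exclude that the reflected wave refocuses.

**Lemma 3.** *For $T\le V\le T^{3/2}$ and $d\ge\xi T$, we have $\overline{\max_jp_j}=o(1)$.*

*Proof.* Let $A$ be the hopping operator of the particle. Its potential is $W(z)=V\sum_{r\ge z}u_r$, plus an exterior term with increments at most $F$. The expectation of $-A+W$ starts at $W(d)=o(1)$ and changes by at most $2FT=o(1)$. Hence $\langle W\rangle\le3$.

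Choose $z_0=V^\beta$ with $1/\alpha<\beta<1/(\alpha-1)$. By Eq. (2),
$$W(z_0)\to\infty,\qquad Vu_{\lfloor z_0/2\rfloor}\to0,\qquad z_0=o(T).$$
Sites $j\le z_0$ have $p_j\le3/W(z_0)=o(1)$. Sites within distance $T$ of the right end of the zone have $p_j=o(1)$ by Lemma 1. Around every other site, the total force is $o(1)$ over a distance $z_0/2$.

Fix a duration $\ell$, and put $f_{j,s}=e^{-iAs}|j\rangle$ for $0\le s\le\ell$, using the hopping on the whole line. The amplitude of $f_{j,s}$ at distance $m$ from $j$ is at most $\ell^m/m!$. Its tail beyond $z_0/2$ is therefore smaller than any power of $1/V$. For the remaining sites, Duhamel's formula allows us to freeze the potential at its value at $j$ during the time $s$. This gives, uniformly,
$$p_j(\tau+s)=\langle f_{j,s}|\varrho(\tau)|f_{j,s}\rangle+o(1),$$
where $\varrho$ is the reduced density matrix of the particle.

We finish with the duality argument familiar from Strichartz estimates [13]. Let $j(s)$ maximise $p_j(\tau+s)$ among these sites. The average of the displayed matrix element over $s$ is at most the Hilbert–Schmidt norm of $\ell^{-1}\int_0^\ell|f_{j(s),s}\rangle\langle f_{j(s),s}|\,ds$. The square of this norm is at most
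$$\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell\max_mJ_m^2\big(2|s-s'|\big)\,ds\,ds'\le C\ell^{-2/3},$$
where we used $|J_m(x)|\le Cx^{-1/3}$, uniformly in $m$ [14]. Cover the averaging window by intervals of length $\ell$. Take $w\to0$, and then $\ell\to\infty$. ∎

At most $1/\rho$ sites contribute to the sum in Eq. (21), so Lemma 3 makes its time average $o(1)$. For $V\le T^{3/2}$ we obtain
$$\overline{Q_{\rm NN}-Q_{\rm dip}}=2\,\overline{\big(\rho-|P-\rho|\big)}+o(1)+O(\epsilon T). \tag{22}$$
For larger $V$ the right-hand side is a lower bound, since the sum in Eq. (21) is non-negative.

Add Eq. (22) to its counterpart for a hole singlon. Because $P\le1/2$, the leading terms combine to $4\min(P,\rho,1-\rho)$. For either side of half filling,
$$\int_0^{2\tau}4\min(P,\rho,1-\rho)\,\mathrm dd=8\tau\int_0^{\min(\rho,1-\rho)}\cos\pi p\;\mathrm dp=\frac{8\tau}{\pi}\sin\pi\rho. \tag{23}$$
This is the localising effect of the tail.

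### E. Typical initial states

Consider the stationary Markov chain that ends a filled run with probability $w/2\rho$ per site, and an empty run with probability $w/[2(1-\rho)]$. Its weight is constant on the manifold, up to a factor $e^{o(L)}$.

With $m=N-N_{\rm NN}$, the manifold contains at least $\binom{N-1}{m-1}\binom{L-N-1}{m-1}$ states. Stirling's formula then shows that its Markov probability is $e^{-o(L)}$. In an irreducible finite Markov chain, a fixed deviation of the frequency of any finite pattern from its mean has exponentially small probability [15]. The same is therefore true for a uniformly chosen state of the manifold.

At fixed $w$ and $T$ we need only finitely many patterns, and they do not depend on $V$. We may thus count cells using the Markov chain, simultaneously for all $V$. The explicit densities in the table have relative error $O(wT)$.

| Cell, with $k\le k_0$ | Number per site | $Q_{\rm NN}-Q_{\rm dip}$ |
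|---|---|---|
| No singlon or dimer | $O(w)$ | $O(\epsilon^2)$, Eq. (17) |
| Dimer alone | $w^2/4\rho$ for particles, $w^2/[4(1-\rho)]$ for holes | Eq. (18) |
| Dimer but no singlon, $k\ge3$ | $O(w^3T)$ | $O(\epsilon^2T^2)$, Eq. (16) |
| Singlon alone | $O(w^2)$ | Eq. (19) |
| Singlon and one wall | $w^3/[8\rho(1-\rho)]$ for each $d$, side and type | Eq. (22) |
| Singlon, $k\ge4$ | $O(w^4T^2)$ | $O(1)$ |

For $V\le T^{3/2}$, the second and fifth rows contribute, per site,
$$-\frac{w^2}{\rho(1-\rho)}\,\overline{G(\gamma\tau/V)-G(\tau/V)}+\frac{2w^3\bar\tau\sin\pi\rho}{\pi\rho(1-\rho)}. \tag{24}$$
The second term follows from Eq. (23), counting both sides of the wall. Everything else is $o(w^3T+w^2\epsilon^2T^2)$:

1. The first, third and sixth rows are negligible because $wT^2\to\infty$ and $wT\to0$.
2. The error in Lemma 2 contributes $O(wT^{-6})=o(w^3T)$.
3. The $O(\epsilon T)$ error in Eq. (22) contributes $O(w^3\epsilon T^2)$. This is $(wT)^{1/2}$ times the geometric mean of $w^3T$ and $w^2\epsilon^2T^2$.
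4. Distances $d<\xi T$ contribute at most $C\xi w^3T$. We let $\xi\to0$ after $w\to0$.
5. A wall in a cell with $k>k_0$ has at least $k_0$ other walls within distance $Ck_0T$. Such walls have density $O\big(w(wT)^{k_0}\big)$. Using $|Q|\le|\Lambda|\le CkT$, their cells contribute $O\big((wT)^{k_0+1}\big)$. This is $o(w^3T)$ because $k_0\delta>2$.

Inserting Eq. (24) into Eq. (9) proves Eq. (6).

For $V>T^{3/2}$, Eq. (16) bounds the contribution of isolated dimers by $O(w^2/T)=o(w^3T)$. Equations (19) and (22) hold as lower bounds, and the other estimates are unchanged. This proves Eq. (7) and completes the proof of the theorem. ∎

## V. CONCLUSIONS

The crossover observed in Ref. [9] is not confined to short chains. In manifolds with dilute walls it occurs in the thermodynamic limit, at every filling and for almost every initial state. The two mechanisms proposed there take a quantitative form. Virtual transitions to the neighbouring manifold make dimers faster by the factor $\gamma$, which near the crossover lowers the inhomogeneity by an amount of order $w^2(t^2\tau/V)^2$. The barrier $V_2$ within the manifold prevents singlons from shifting walls, which raises it by an amount of order $w^3t\tau$. Their balance gives Eq. (8).

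The theorem is asymptotic, and we have not estimated how small $w$ must be. It does not cover the value $w=1/2$ simulated in Ref. [9], couplings $V/t<t\tau$, or times outside Eq. (4). Both ends of that time range have a physical meaning. At earlier times, dimer motion no longer dominates the virtual fluctuations of ordinary walls. At later times, a singlon meets several walls, and determining the effect of the tail there remains open.
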